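\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Projective bundles that are smooth blow ups]{The projective bundles over projective spaces that are smooth blow ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

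\begin{document}

\begin{abstract}
We determine all vector bundles on complex projective space whose projectivisation is the blow up of a smooth projective variety along a smooth subvariety. They form the six known families. No hypothesis is placed on the bundle or on the variety that is blown up. Sarkar obtained this classification for blow ups of projective space under Hartshorne's conjecture on complete intersections. For other varieties he obtained it in part, under positivity hypotheses and a conjecture of Anghel, Coand\u{a} and Manolache. Our proof uses neither conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold of Picard rank $2$ has two elementary contractions. The simplest elementary contractions are projective bundles and smooth blow ups, and one would like to know for which manifolds both contractions are of these kinds. Sato \cite{Sato} treated two projective bundle structures over projective spaces. Two smooth blow up structures over projective spaces are studied in \cite{ESB,Sa2}.

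This paper concerns the mixed case. Examples were found by Ray \cite{Ray}, Galkin and Nagaraj \cite{GN}, Bansal, Sarkar and Vats \cite{BSV}, and Sarkar \cite{Sa}. Li \cite{Li} studied centres of small dimension. Fano $\PP^1$-bundles over $\PP^n$, $n\ge3$, are classified in \cite{SW,APW}, and those over more general bases in \cite{MOS}.

The closest earlier work is \cite{Sa}. It collects six families of bundles $\cE$ on $\PP^n$ for which $\PP(\cE)$ is the blow up of a smooth projective variety $Y$ along a smooth subvariety $W$, and it gives three results towards the completeness of this list. Twist $\cE$ so that it is nef and $\cE(-1)$ is not.
\begin{itemize}
\item If $Y$ is a projective space, the list is complete provided that Hartshorne's conjecture on complete intersections holds \cite[Theorem A]{Sa}.
\item For arbitrary $Y$, the list is complete if $\cE$ is globally generated and not ample, and the conjecture of \cite{ACM} on globally generated bundles holds, except possibly when $W$ has codimension $2$ \cite[Theorem B(1)]{Sa}.
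\item The list is complete for globally generated bundles with $c_1\le5$ \cite[Theorem C]{Sa}.
\end{itemize}

We prove that the list is complete, with none of these restrictions. Write $T$ and $\Omega$ for the tangent and cotangent bundles of $\PP^n$, and $Q^N$ for the smooth quadric of dimension $N$.

\begin{theoremA}
Let $n,r\ge1$ and let $\cE$ be a vector bundle of rank $r+1$ on $\PP^n$. Then $\PP(\cE)$ is the blow up of a smooth projective variety $Y$ along a smooth subvariety $W$ of codimension at least $2$ if and only if, after twisting $\cE$ by a line bundle, there is an exact sequence of vector bundles
\[
0\to\cO^{t}\to\cF\to\cE\to0
\]
with $n,\cF,t$ as in one of the following rows.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
 & $n$ & $\cF$ & $t$ & $Y_0$ & $W_0$\\ \hline
1 & $\ge1$ & $\cO^r\oplus\cO(1)$ & $0$ & $\PP^{n+r}$ & linear $\PP^{r-1}$\\
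2 & $2$ & $T(-1)^{\oplus2}$ & $0,1,2$ & $\PP^5$ & $\PP^1\times\PP^2$\\
3 & $4$ & $\wedge^2(T(-1))$ & $0,1,2,3$ & $\PP^9$ & $\Gr(2,5)$\\
4 & $3$ & $T(-1)^{\oplus3}$ & $6$ & $\PP^{11}$ & $3\times4$ matrices of rank $\le2$\\
5 & $\ge2$ & $\cO(1)\oplus T(-1)$ & $0,1$ & $Q^{2n}$ & linear $\PP^n$\\
6 & $\ge3$ & $\cO(1)\oplus\Omega(2)$ & $0,1$ & $\Gr(2,n+2)$ & $\Gr(2,n+1)$
\end{tabular}
\end{center}
The pair $(Y,W)$ is the linear section of $(Y_0,W_0)$ defined by the $t$ sections of $\cF$. In row~$4$ it is required that $Y=\PP^5$ contain no matrix of rank one.
\end{theoremA}

In particular, the positivity hypotheses of \cite{Sa} hold automatically, and Hartshorne's conjecture is not needed.

\begin{corollaryB}
Suppose that $\PP(\cE)$ is a smooth blow up as above, with $\cE$ nef and $\cE(-1)$ not nef. Then $\cE$ is globally generated and not ample. The variety $Y$ is a projective space, a quadric, a Grassmannian of lines, or a hyperplane section of such a Grassmannian. If $Y$ is a projective space and $W$ is not linear, then $\cE$ is as in row $2$, $3$ or $4$.
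\end{corollaryB}

The proof takes place in the cohomology of the exceptional divisor $D$. We compute the Chern character of $T_{\PP(\cE)}|_D$ once from each structure. When $W$ has codimension at least $3$, the terms of degree at most $4$ already leave very few possibilities. In codimension $2$ we use the involution of $H^*(D)$ over $H^*(W)$, which in the main case expresses the Chern roots of $\cE$ in terms of roots of unity. Roots of unity arise in a similar way for bundles of rank two in \cite{MOS,Wa}. Section~2 sets up the computation, \S3 recalls the examples, and \S4 contains the proofs.

\section{Notations, conventions and lemmas}

The ground field is $\mathbb C$, and $\PP(\cE)$ parametrises rank one quotients. Singular cohomology has rational coefficients unless others are shown, and $b_i$ denotes a Betti number. We use the following known results.
\begin{itemize}
\item[(KO)] A Fano manifold of dimension $N$ and index $N+1$ is $\PP^N$, and one of index $N$ is $Q^N$ \cite{KO}.
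\item[(F)] Let $M$ be a projective manifold of dimension $m\ge3$ with $-K_M=(m-1)A$ and $A$ ample. Then $A^m\le8$. If $A^m=5$, then $|A|$ embeds $M$ in $\PP^{m+3}$ as a transversal linear section of $\Gr(2,5)\subset\PP^9$ \cite[(8.11)]{Fu}.
\item[(B)] If $W\subset\PP^N$ is smooth of dimension $m$, then $b_i(W)=b_i(\PP^N)$ for $i\le2m-N$. This is Barth's theorem \cite[Theorem 3.2.1]{La}.
\item[(R)] If $\cE$ has rank $2$ on $\PP^n$, $n\ge3$, and $\PP(\cE)$ is Fano, then $\cE$ splits or is a twist of a null-correlation bundle on $\PP^3$ \cite{SW,APW}.
\end{itemize}

\step{Setup:} Let $\pi:X=\PP(\cE)\to\PP^n$ be a $\PP^r$-bundle and put $N=n+r$. Let $\phi:X\to Y$ be the blow up of a smooth projective variety along a smooth subvariety $W$ of codimension $e+1\ge2$, dimension $m=N-e-1$ and normal bundle $\cN$. The exceptional divisor is a $\PP^e$-bundle $\psi:D\to W$. We have $\Pic Y\cong\ZZ$. Let $L$ be the pullback of the ample generator, and define $\tau$ by $-\phi^*K_Y=\tau L$. Put $H=\pi^*\cO(1)$ and $U=\cO_{\PP(\cE)}(1)$. Both $\{U,H\}$ and $\{L,D\}$ are bases of $\Pic X$.

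Let $F_1$ and $F_2$ be lines in fibres of $\pi$ and $\psi$. They span the two extremal rays of $X$. As in \cite{Sa}, put
\[
a=H\cdot F_2,\qquad b=U\cdot F_2,\qquad d=D\cdot F_1 .
\]
Then $a>0$. Also $d\ge0$ because $F_1$ moves, and $d\ne0$ because otherwise $D$ would be a positive multiple of $H$, whereas $D\cdot F_2=-1$. We twist $\cE$ so that $0\le b<a$. The basis of $H^2(X)$ dual to $F_1,F_2$ is
\[
\xi=U-\tfrac ba H,\qquad h=\tfrac1aH .
\]

Regard the Chern classes $c_j$ of $\cE$ as integers, with $c_j=0$ for $j>n$. Then
\[
H^*(X)=\QQ[\xi,h]/(f,h^{n+1}),\qquad
f=\sum_{j}(-1)^jc_jU^{r+1-j}H^j=\prod_{i=0}^r(\xi-v_ih).
\]
The numbers $(v_i+b)/a$ are the roots of a monic integer polynomial, so the $v_i$ are algebraic integers. Let $p_j\in\ZZ$ and $\sigma_j\in\ZZ$ be their power sums and elementary symmetric functions. For $0\le j\le n$, the number $a^nh^{n-j}\xi^{r+j}$ is their complete symmetric function of degree $j$.

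The first two parts of the next lemma are in \cite{Li} and \cite[\S2]{Sa}, in other coordinates.

\begin{lemma}\label{basic}
The following hold in the setup.
\begin{enumerate}
\item[(i)] $D=d\xi-h$, $L=a\xi$, $a\tau=r+1+de$, $p_1=a(n+1)-e$ and $e\le n$. Both $X$ and $Y$ are Fano.
\item[(ii)] $a^r$ divides $L^N$.
\item[(iii)] $Dh^n\xi^{r-1}=da^{-n}$ and $Dh^{n-1}\xi^r=(dp_1-1)a^{-n}$.
\item[(iv)] If a form $P\in\QQ[\xi,h]$ vanishes in $H^*(D)$, then $DP\in(f,h^{n+1})$. If also $\deg P<n$, then $f$ divides $DP$.
\item[(v)] If the linear form $D$ divides $f$, then $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Intersecting with $F_1$ and $F_2$ gives $D=d\xi-h$ and $-K_X=(r+1)\xi+eh$. Since $D\cdot F_2=-1$, the integers $a$ and $b$ are coprime, so $L=aU-bH=a\xi$. The formula $K_X=\phi^*K_Y+eD$ gives $\tau$, and the canonical bundle formula for $\pi$ gives $p_1$. As $H$ is ample on the fibres of $\psi$, we have $e\le n$.

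For (ii), expand $(aU-bH)^N$ and use $H^{n+1}=0$. Part (iii) follows from $D=d\xi-h$, and (iv) from the projection formula. In (v), $1/d$ is one of the algebraic integers $v_i$.
\end{proof}

On $D$, the class $\xi$ comes from an ample rational class on $W$, which we also call $\xi$. The tautological class of $D=\PP(\cN^*)$ is $-D|_D=h-d\xi$. Let $\alpha_0,\dots,\alpha_e$ be the Chern roots of the $\QQ$-twisted bundle $\cN^*\langle d\xi\rangle$. Let $\gamma_j,s_j,\omega_j\in H^{2j}(W)$ be their elementary symmetric functions, complete symmetric functions and power sums. Then $H^*(D)$ is free over $H^*(W)$ with basis $1,h,\dots,h^e$. It satisfies
\begin{equation}\label{q}
q:=h^{e+1}-\gamma_1h^e+\gamma_2h^{e-1}-\dots+(-1)^{e+1}\gamma_{e+1}=0,
\qquad \psi_*h^{e+j}=s_j .
\end{equation}

\begin{lemma}\label{pos}
We have $s_j\xi^{m-j}>0$ for $0\le j\le n-e$. If $m\ge2$, then $\gamma_2\xi^{m-2}\ge0$.
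\end{lemma}

\begin{proof}
Put $x_j=s_j\xi^{m-j}=Dh^{e+j}\xi^{m-j}$. Then $x_0>0$ since $\xi$ is ample on $W$, and $x_{n-e}>0$ by Lemma \ref{basic}(iii). The classes $h$ and $\xi$ are nef, so the Khovanskii--Teissier inequalities \cite[\S1.6]{La} give $x_j^{\,n-e}\ge x_0^{\,n-e-j}x_{n-e}^{\,j}$. Since $h$ is nef, so is $\cN^*\langle d\xi\rangle$. The second assertion is then the nonnegativity of Chern classes of nef $\QQ$-twisted bundles \cite[Theorem 8.2.1]{La}.
\end{proof}

\begin{lemma}\label{ch}
The class
\[
\Theta=(n+1)\exp(ah)+\sum_{i=0}^r\exp(\xi-v_ih)-\exp(d\xi-h)-\sum_{l=0}^e\exp(h-\alpha_l)
\]
of $H^*(D)$ lies in the subring $H^*(W)$. Thus for every $j\ge1$,
\[
\Theta_j:=\mu_jh^j+\sum_{0<i<j}\binom ji\theta_{j,i}\,h^i\in H^*(W),
\]
where
\begin{align*}
\mu_j&=(n+1)a^j+(-1)^j(p_j-1)-(e+1),\\
\theta_{j,i}&=(-1)^i(p_i-d^{\,j-i})\,\xi^{j-i}-(-1)^{j-i}\omega_{j-i}.
\end{align*}
\end{lemma}

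\begin{proof}
By the Euler sequences, the first two terms of $\Theta$ add up to $\ch(T_X)+2$, and the last sum is $\ch(T_{D/W})+1$. The bundle $T_X|_D$ has a filtration with quotients $T_{D/W}$, $\psi^*T_W$ and $\cO_D(D)$. Hence $\Theta=\ch(T_W)+1$. The class $\Theta_j$ is $j!$ times the part of degree $j$, with the terms not involving $h$ removed.
\end{proof}

We shall apply this lemma by reducing $\Theta_j$ modulo $q$ and setting the coefficients of $h,\dots,h^e$ equal to zero.

\begin{lemma}\label{lef}
If $r\ge4$, then $b_2(W)=1$.
\end{lemma}

\begin{proof}
Since $D$ is $\pi$-ample, $X\setminus D$ is covered by $n+1$ affine open sets. By the Andreotti--Frankel theorem and Mayer--Vietoris, $H^i(X\setminus D)=0$ for $i>N+n$. By duality, $H^i_c(X\setminus D)=0$ for $i<r$. So $H^2(X)\to H^2(D)$ is surjective, and $b_2(W)=b_2(D)-1\le1$. Equality holds as $m\ge r-1>0$.
\end{proof}

\section{Examples}

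We recall the rows of Theorem A. Throughout, $\cE$ is a locally free quotient $\cF/\cO^t$. Sections of $\cF$ are linear forms on the ambient space of $Y_0$, so the subbundle $\cO^t$ defines a linear section $(Y,W)$ of $(Y_0,W_0)$. In each of the following cases, $Y$ and $W$ are smooth and $\PP(\cE)$ is the blow up of $Y$ along $W$. These statements are \cite[Examples 3.1--3.6]{Sa}, and they give the ``if'' part of Theorem A.

\begin{example}\label{ex1}
For $\cE=\cO^r\oplus\cO(1)$ one gets the classical resolution of the projection of $\PP^{n+r}$ from a linear $\PP^{r-1}$.
\end{example}

\begin{example}[\cite{Ray}]
Let $n=2$, $\cF=T(-1)^{\oplus2}$ and $t=0,1,2$. Then $W$ is respectively the Segre threefold in $\PP^5$, the cubic scroll in $\PP^4$, or the twisted cubic in $\PP^3$.
\end{example}

\begin{example}[\cite{GN} for $t=0$, and \cite{Sa}]\label{ex3}
Let $n=4$ and $\cF=\wedge^2(T(-1))$. Then $\PP(\cF)$ is the blow up of $\PP^9$ along $\Gr(2,5)$, and its map to $\PP^4$ is given by the five Pl\"ucker quadrics. For $t\le3$, the centre $W\subset\PP^{9-t}$ is a linear section of $\Gr(2,5)$ of dimension $6-t$.
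\end{example}

\begin{example}[\cite{Sa}]\label{ex4}
Let $n=3$ and $\cF=T(-1)^{\oplus3}$. Then $\PP(\cF)$ consists of the pairs $([x],[A])\in\PP^3\times\PP^{11}$ with $A$ a $3\times4$ matrix and $Ax=0$. Let $t=6$ and suppose that $Y=\PP^5$ contains no matrix of rank one, as happens for general sections. Then $W$ is a determinantal threefold in $\PP^5$.
\end{example}

\begin{example}[\cite{BSV}]\label{ex5}
Let $n\ge2$, $\cF=\cO(1)\oplus T(-1)$ and $t\le1$. Then $W$ is a linear $\PP^{n-t}$ in $Y=Q^{2n-t}$.
\end{example}

\begin{example}[\cite{BSV}]
Let $n\ge3$, $\cF=\cO(1)\oplus\Omega(2)$ and $t\le1$. Then $W\subset Y$ is the pair $\Gr(2,n+1)\subset\Gr(2,n+2)$ or a hyperplane section of it.
\end{example}

\section{Proofs}

The main step is to find the numerical invariants.

\begin{theorem}\label{num}
In the setup we have $a=1$, and one of the following holds.
\begin{enumerate}
\item $d=1$ and $e=n$.
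\item $d=1$ and $e=n-1$.
\item $d=e=1$, $n\ge3$, $r\ge n-1$ and $\gamma_1=\xi$.
\item $e=1$, $d=n$ and $(n,r)\in\{(2,1),(2,2),(2,3),(3,2)\}$.
\item $d=e=2$, $n=4$, $2\le r\le5$, $\gamma_1=\xi$ and $p_2=-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $e=n$. Then $m=r-1$, so $D\xi^r=0$, and $dp_1=1$ by Lemma \ref{basic}(iii). As $p_1=a(n+1)-n$, we get $a=d=1$, which is (1).

From now on $e<n$, so that $n\ge2$ and $m\ge r$. When $e=1$, the coefficient of $h$ in $\Theta_2$ gives
\begin{equation}\label{e1}
\bigl((n+1)a^2+p_2-1\bigr)\gamma_1=2(p_1-d)\,\xi .
\end{equation}

\step{Case 1:} $r=1$.

If $\cE$ splits, the second contraction of $X$ is either of fibre type or contracts a divisor to a point. For a null-correlation bundle on $\PP^3$ it is a $\PP^1$-bundle over $Q^3$. So (R) gives $n=2$, $e=1$ and $p_1=3a-1$.

Since $W$ is a curve, $D\xi^2=0$, that is, $d(p_1^2-\sigma_2)=p_1$. Hence $d\mid p_1$ and $\sigma_2=p_1(p_1-1/d)$. The relation $f=0$ on $D$ gives $\sigma_2\gamma_1=p_1\xi$. Substituting this and $p_2=p_1^2-2\sigma_2$ in \eqref{e1}, we find
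\[
6a^2-3a=(p_1-1/d)(2p_1-d)\ge(p_1-1)p_1=9a^2-9a+2 .
\]
Thus $a=1$ and $d\in\{1,2\}$, and (2) or (4) holds.

In the remaining cases $r\ge2$.

\step{Case 2:} $e=1$ and $\gamma_1\notin\QQ\xi$.

By \eqref{e1}, $d=p_1=a(n+1)-1$. So $\tau=n+1+r/a$, and $a\mid r$. As $b_2(W)\ge2$, Lemma \ref{lef} gives $r\le3$. If $a=r=2$, then $Y$ is a quadric by (KO), so $L^N=2$. If $a=r=3$, then $\tau=N-1$ and $L^N\le8$ by (F). Both contradict Lemma \ref{basic}(ii). Hence $a=1$, $d=n$ and $Y=\PP^N$. Now (B) gives $N\le5$, and (4) holds.

\step{Case 3:} $e=1$ and $\gamma_1=k\xi$ with $k\in\QQ$.

We first show that $k$ is a positive integer. Positivity follows from Lemma \ref{pos}. The class $c_1(\cN)=(2d-k)\xi$ is integral. Pulling it back to $D$ and pushing it into $X$, we see that $\frac{2d-k}{a}LD$ is integral. Since $n,r\ge2$, the classes $L^2,LD,D^2$ form a basis of $H^4(X,\ZZ)$. Hence $k\in\ZZ$.

Note also that $p_1=a(n+1)-1\ge n$, and that $s_n=s_{n+1}=0$ because $h^{n+1}=0$.

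\step{Subcase 3.1:} $r\ge n-1$.

The ring $H^*(\Gr(2,n+1))=\QQ[\gamma_1,\gamma_2]/(s_n,s_{n+1})$ maps to $H^*(W)$. On the Grassmannian, $s_{n-1}$ is the class of the lines through a point, of degree $1$, and $s_{n-2}$ is the class of the lines meeting a given line, of degree $n-1$. A curve class there is determined by its degree, so
\[
s_{n-2}\gamma_1^{n-1}=(n-1)\,s_{n-1}\gamma_1^{n-2}.
\]
On $W$ this yields $k\,s_{n-2}\xi^r=(n-1)s_{n-1}\xi^{r-1}$. By Lemma \ref{basic}(iii),
\[
k(p_1-1/d)=n-1 .
\]
As $p_1\ge n$, we get $k=d=a=1$. So (2) holds if $n=2$, and (3) holds if $n\ge3$.

\step{Subcase 3.2:} $r\le n-2$.

We shall reach a contradiction. Write $f(x)=\prod_i(x-v_i)$ and $u=kx-1$. We claim that
\begin{equation}\label{nodiv}
f(x)\ \text{ divides neither }\ (dx-1)(1+u+\dots+u^n)\ \text{ nor }\ 1+u+\dots+u^{n+1}.
\end{equation}
Each of these polynomials has $n+1$ roots $x$, equal to $1/d$ or of the form $(1+\zeta)/k$ with $\zeta$ a root of unity. Apart from at most one root equal to $0$, they have positive real part. Their sums are $1/d+(n-1)/k$ and $n/k$, both at most $n$. A divisor of degree $r+1\le n-1$ omits at least two roots, so the sum of its roots has real part less than $n$. Since $p_1\ge n$, the claim follows.

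The ring $H^*(D)$ has an involution over $H^*(W)$ sending $h$ to $h'=k\xi-h$, the other root of $q$. The same substitution defines an involution $P\mapsto P'$ of $\QQ[\xi,h]$. The form
\[
S=h^n+h^{n-1}h'+\dots+h'^{\,n}
\]
represents $s_n=0$ on $D$. By Lemma \ref{basic}(iv), there is $\lambda\in\QQ$ with
\begin{equation}\label{lambda}
DS\equiv\lambda h^{n+1}\pmod f .
\end{equation}
By \eqref{nodiv} we have $\lambda\ne0$. Hence $f$ is coprime to $D$ and to $S$.

The form $f'$ vanishes on $D$ and has degree less than $n$. So $f\mid Df'$, and $f'$ is proportional to $f$. We may therefore apply the involution to \eqref{lambda} and subtract. Since $D-D'=h'-h$ and $h^{n+1}-h'^{\,n+1}=(h-h')S$, the result is
\[
(1+\lambda)(h-h')S\equiv0\pmod f .
\]
As $f$ is coprime to $S$ and has degree at least $2$, we get $\lambda=-1$. Thus every root $v$ of $f(x)$ satisfies, with $u=kv-1$,
\begin{equation}\label{unit}
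(dv-1)\,S(u)=-1,\qquad S(u)=1+u+\dots+u^n .
\end{equation}
Both factors are algebraic integers, so both are units.

Choose a root $v\ne0$. If $n$ is odd, then $kv=1+u$ divides the unit $S(u)$, so $k=1$. If $n$ is even, then $kv$ divides $S(u)-1=dvS(u)$, so $k\mid d$. In either case $w=d/k$ is a positive integer.

For any root $v$ we have $dv-1=wu+w-1$. Multiplying \eqref{unit} by $u-1$ gives
\[
u^{n+1}(wu+w-1)=(w-1)u+w .
\]
On the other hand,
\[
|wu+w-1|^2-|(w-1)u+w|^2=(2w-1)(|u|^2-1).
\]
These two equations exclude both $|u|>1$ and $|u|<1$. So $|u|=1$, and then
\[
|dv-1|^2=1+w(w-1)|kv|^2 .
\]
The product $\prod_i(dv_i-1)$ is a rational integer and a unit, and some $v_i$ is nonzero. Hence $w=1$, and $dx-1=kx-1$. Now \eqref{lambda} says that $f(x)$ divides the second polynomial in \eqref{nodiv}, a contradiction.

\medskip
It remains to treat $e\ge2$. The coefficients of $h$ and $h^2$ in $\Theta_2$ give
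\begin{equation}\label{deg2}
\gamma_1=k\xi\ \text{ with }\ k=p_1-d,\qquad p_2=e+2-(n+1)a^2 .
\end{equation}
The integer $k$ is positive by Lemma \ref{pos}. From \eqref{deg2} we obtain
\begin{equation}\label{delta}
\theta_{3,2}=-\delta\xi,\qquad \delta=(n+1)a(a-1)+2(d-1).
\end{equation}
If $e\ge3$, then $\theta_{3,2}=0$ by Lemma \ref{ch}, so $a=d=1$. Two cases are left.

\step{Case 4:} $e\ge2$ and $a=d=1$.

Here $b=0$ and $k=n-e$. We must show that $k=1$, which gives (2). Write
\[
\ch(\cE^*)=\exp(-h)-k\exp(h)+r+k+R,\qquad
\sum_l\exp(-\alpha_l)=n+1-k\exp(\xi)+Z,
\]
where $R=\sum_{j=1}^n\rho_jh^j$ and $Z=\sum_{j\ge1}Z_j$, with $\rho_j\in\QQ$ and $Z_j\in H^{2j}(W)$. Put $Z_0=0$, and $\rho_j=0$ for $j>n$. Then $\Theta=(r+k)\exp(\xi)+\exp(\xi)R-\exp(h)Z$, so
\[
\exp(\xi)R-(\exp(h)-1)Z\in H^*(W).
\]

We prove $\rho_j=0$ and $Z_{j-1}=0$ by induction on $j\ge1$. By the induction hypothesis, the part of degree $j$ reads
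\[
\rho_jh^j-hZ_{j-1}\in H^*(W).
\]
If $j\le e$, the coefficient of $h^j$ gives $\rho_j=0$. If $e<j\le n$, we apply $\psi_*$. Since $e\ge2$ this gives $\rho_js_{j-e}=0$, so $\rho_j=0$ by Lemma \ref{pos}. For every $j$ it then follows that $Z_{j-1}=0$.

Since $R=0$, the total Chern class of $\cE$ is $(1+h)(1-h)^{-k}$. So $c_n\ne0$ and $r+1\ge n$. Since $Z=0$, each $\gamma_j$ is a multiple of $\xi^j$, and $q$ is represented by a nonzero form of degree $e+1$ in $\QQ[\xi,h]$.

Suppose $k\ge2$. Then $e+1<n$, so $f\mid Dq$ and $n\le r+1\le e+2\le n$. Hence $k=2$, and $f$ is proportional to $Dq=(\xi-h)q$. But now $c_j=2j+1$ for $j\le n$, and the value of $f$ at $\xi=h=1$ is
\[
\sum_{j=0}^n(-1)^j(2j+1)=(-1)^n(n+1)\ne0 .
\]
This is a contradiction, so $k=1$.

\step{Case 5:} $e=2$ and $(a,d)\ne(1,1)$.

If $n=3$, then $Dh^3\xi^{r-1}=k\,Dh^2\xi^r$, so $d=k(dp_1-1)$ by Lemma \ref{basic}(iii). This says that $k+d=p_1=1/k+1/d$, which forces $k=d=a=1$. Hence $n\ge4$ and $m\ge3$.

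Recall that $p_1=k+d$ and $(n+1)a=p_1+2$. Put
\[
\varepsilon=d-k-1,\qquad \eta=\delta-2k=(a-1)(p_1+2)+2\varepsilon,\qquad \beta=p_1-p_3 .
\]
Besides \eqref{delta}, we have
\begin{align*}
\theta_{3,1}&=p_1\varepsilon\,\xi^2+2\gamma_2, &
\theta_{4,2}&=(p_2-d^2+k^2)\xi^2-2s_2,\\
\theta_{4,3}&=\beta\xi, &
\theta_{4,1}&=(k^3+d^3-p_1)\xi^3+3(\gamma_3-\gamma_1\gamma_2).
\end{align*}
By \eqref{q}, $h^3=\gamma_1h^2-\gamma_2h+\gamma_3$ and $h^4=s_2h^2+(\gamma_3-\gamma_1\gamma_2)h+\gamma_1\gamma_3$.

The coefficients of $h^2$ and $h$ in $\Theta_3$ give $k\mu_3=3\delta$ and $(\mu_3-6)\gamma_2=3p_1\varepsilon\xi^2$. By the definition of $\mu_3$ we have $\beta=\mu_3-(a^2-1)(p_1+2)$. Therefore
\begin{gather}
\eta\,\gamma_2=kp_1\varepsilon\,\xi^2,\label{A}\\
k\beta=6(d-1)-(a-1)(p_1+2)\bigl(k(a+1)-3\bigr)\le6(d-1).\label{Bb}
\end{gather}
The coefficients of $h^2$ and $h$ in $\Theta_4$ give
\begin{gather}
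(\mu_4-12)\,s_2+\bigl(4k\beta+6(p_2-d^2+k^2)\bigr)\xi^2=0,\label{C}\\
(\mu_4+12)(\gamma_3-\gamma_1\gamma_2)=4\beta\,\xi\gamma_2-4(k^3+d^3-p_1)\xi^3 .\label{Dd}
\end{gather}

\step{Subcase 5.1:} $\eta\ne0$.

By \eqref{A}, $\gamma_2=\kappa\xi^2$ with $\eta\kappa=kp_1\varepsilon$. As $n-e\ge2$, Lemma \ref{pos} gives $0\le\kappa<k^2$.

Suppose first that $\gamma_3\notin\QQ\xi^3$. Then \eqref{Dd} forces $\mu_4=-12$ and
\begin{equation}\label{Ee}
k^3+d^3-p_1=\beta\kappa .
\end{equation}
If $a=1$, then $\kappa=kp_1/2$, so $d<k$, and $k\beta=6(d-1)$. Dividing \eqref{Ee} by $p_1$ gives $k(k-d)+(d-1)(d-2)=0$, which is impossible. If $a\ge2$, then $p_1\ge8$, and
\[
k^3+d^3-p_1=p_1\bigl((k-d)^2+kd\bigr)-k-d\ge6(k-d)^2+6kd-k-d>6k(d-1).
\]
But $\beta\kappa\le6k(d-1)$ by \eqref{Bb}. This contradicts \eqref{Ee}.

So $\gamma_3\in\QQ\xi^3$. Then $q$ is a cubic form in $\QQ[\xi,h]$, and $f\mid Dq$ by Lemma \ref{basic}(iv).

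If $D\mid f$, then $d=1$, so $\varepsilon=-k$ and $\eta\kappa=-k^2(k+1)$. Since $0\le\kappa<k^2$, we get
\[
(a-1)(k+3)-2k=\eta<-(k+1).
\]
Thus $a=1$, contrary to $(a,d)\ne(1,1)$.

Otherwise $f\mid q$, so $r=2$ and $f=-\sigma_3q$. Comparing coefficients gives $\sigma_2\kappa=kp_1$. Hence $\eta=\sigma_2\varepsilon$, that is,
\[
(\sigma_2-2)\,\varepsilon=(a-1)(p_1+2).
\]
By \eqref{deg2} and $p_1\ge5a-2$,
\[
\sigma_2=\tfrac12(p_1+2)(p_1+a-2)\ge(3a-2)(p_1+2)>(a-1)(p_1+2)+2 .
\]
So the integer $\varepsilon$ is $0$, and $\eta=0$. This excludes Subcase 5.1.

\step{Subcase 5.2:} $\eta=0$.

By \eqref{A}, $\varepsilon=0$, and hence $a=1$. Then $d=k+1$, $n=2d$ and $\tau=N+1$, so $Y=\PP^N$. We have $\beta=6$ and $p_2=1-2k$, so \eqref{C} reads $(\mu_4-12)s_2=0$. By Lemma \ref{pos}, $\mu_4=12$. Altogether
\[
(p_1,p_2,p_3,p_4)=(n-1,\ 3-n,\ n-7,\ 15-n).
\]
That is, $p_j=(-2)^j-(n+1)(-1)^j$ for $1\le j\le4$. So the total Chern class of $\cE$ agrees with $(1-2h)(1-h)^{-n-1}$ up to degree $4$, and
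\begin{equation}\label{c4}
c_4=\frac{n-4}{4}\binom{n+3}{3}.
\end{equation}

We finish by comparing Betti numbers, as in \cite[Lemma 2.6]{Sa}. The two structures of $X$ give
\[
b_{2j}(\PP^n\times\PP^r)=1+b_{2j-2}(W)+b_{2j-4}(W)\qquad(0\le j\le N).
\]
If $r\ge3$, this yields $b_2(W)=1$ and $b_4(W)=2$, so $N\le9$ by (B). Suppose $n\ge6$. Then $r\ge3$ by \eqref{c4}, so $(n,r)=(6,3)$. Taking $j=4$ gives $b_6(W)=1<b_4(W)$, which contradicts the hard Lefschetz theorem on the sixfold $W$. Hence $n=4$, $d=2$, $k=1$ and $r\le5$. This is (5).
\end{proof}

\begin{proof}[Proof of Theorem A]
The ``if'' part was recalled in \S3. For the converse we are in the setup, and $a=1$ by Theorem \ref{num}. So $b=0$, $L=U$, $H=dL-D$ and $\cE=\pi_*\cO_X(L)$. In particular the pair $(Y,W)$ determines $\cE$ up to an automorphism of $\PP^n$, and each row of the table is stable under such automorphisms. We go through the five cases of Theorem \ref{num}.

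\step{(1):} Here $\tau=N+1$, so $Y=\PP^N$. The $n+1$ independent sections of $H=L-D$ are linear forms vanishing on $W$, which has dimension $r-1$. So $W$ is linear, and we are in Example \ref{ex1}.

\step{(2):} Here $\tau=N$, so $Y=Q^N\subset\PP^{N+1}$. Again $n+1$ independent linear forms vanish on $W$, which now has dimension $r$. So $W$ is a linear $\PP^r$, whence $2r\le N$, and $\pi\circ\phi^{-1}$ is the projection from $W$. If $2(r+1)\le N$, then $W$ lies in a linear $\PP^{r+1}\subset Y$. Its strict transform would lie in a fibre of $\pi$, which is impossible. Thus $r\in\{n,n-1\}$. By Witt's theorem, $(Y,W)$ is isomorphic to the pair of Example \ref{ex5}.

\step{(3):} Put $A=\psi_*\cO_D(H)=\cN^*\otimes L$, a bundle of rank $2$ with $c_1(A)=\gamma_1=\xi$. By adjunction $-K_W\equiv(r+1)\xi$. So $W$ is Fano, and $\det A\cong L|_W$.

The sections of $\cO_{\PP^n}(1)$ generate $\cO(1)$ on every fibre of $\psi$, so we have surjections $\cO_D^{n+1}\to\psi^*A\to\cO_D(H)$. Passing to the kernels of the maps to $\cO_D(H)$ and twisting by $H$, we obtain a surjection
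\[
\pi^*\Omega(2)|_D\to\psi^*\det A=\cO_D(U).
\]
It lifts to a map $\pi^*\Omega(2)\to\cO_X(U)$, because $U-D=H$ and
\[
\operatorname{Ext}^1(\pi^*\Omega(2),\cO_X(H))=H^1(\PP^n,T(-1))=0 .
\]
Together with the equation of $D$, the lift gives a surjection $\pi^*(\cO(1)\oplus\Omega(2))\to\cO_X(U)$. A base point free system of linear forms on $\PP^r$ is complete, so the induced map $\cO(1)\oplus\Omega(2)\to\cE$ is surjective. Both bundles have $c_1=n$, and the kernel has rank $n-r\le1$. So the kernel is $0$ or $\cO$, and we are in row $6$.

\step{(4):} Here $Y=\PP^N$, so $\cE$ is globally generated with $h^0(\cE)=N+1$ and $c_1=n$. The kernel $\cK$ of $\cO^{N+1}\to\cE$ has rank $n$, and $c_1(\cK(1))=0$.

We check that $\cK(1)$ is $0$-regular. We have $H^1(\cK)=0$, and for $1\le i\le n-1$,
\[
H^{i+1}(\cK(-i))=H^i(\cE(-i))=H^i\bigl(X,(1-in)L+iD\bigr).
\]
For $i=1$ this is $H^1(\PP^N,\cO(1-n))=0$, since $R\phi_*\cO_X(D)=\cO_Y$. The value $i=2$ occurs only for $n=3$ and $N=5$, and then the divisor is $K_X+L+D$. Its $H^2$ vanishes, because $H^2(X,K_X+L)=H^2(\PP^5,\cO(-5))=0$ and
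\[
H^2(D,K_D+L)=H^1(W,K_W+L)=0
\]
by Kodaira vanishing. So $\cK(1)$ is globally generated with $c_1=0$, and is therefore trivial.

The inclusion $\cO(-1)^n\to\cO^{N+1}$ is the sum of $n$ Euler maps followed by a constant map $\cO^{n(n+1)}\to\cO^{N+1}$. The constant map is surjective. Otherwise $\cE$ would have $\cO$ as a quotient, and $\phi$ would contract a section of $\pi$ to a point, although $n>e$. Hence there is an exact sequence
\[
0\to\cO^{\,n^2-r-1}\to T(-1)^{\oplus n}\to\cE\to0 .
\]
For $n=2$ this is row $2$. For $n=3$ we have $t=6$. By the description in Example \ref{ex4}, the fibre of $\phi$ over a matrix of rank one would be a plane. So $Y$ contains no such matrix, and we are in row $4$.

\step{(5):} Here $Y=\PP^N$, $m=r+1\ge3$ and $N=m+3$. We have $c_1(\cN)=3d\xi-\gamma_1=5\xi$. So $W$ is Fano with $-K_W=(m-1)L$. Its degree is
\[
Dh^2\xi^{r+1}=2\cdot\tfrac12(p_1^2+p_2)-p_1=5 .
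\]
It lies in no hyperplane, since $(L-D)\cdot F_1<0$. By (F), we may embed $\PP^N$ linearly in $\PP^9$ so that $W$ is its transversal intersection with $\Gr(2,5)$.

By transversality, $X$ is the preimage of $\PP^N$ in the blow up $\PP(\cF)\to\PP^9$ of Example \ref{ex3}. It is cut out by $t=5-r\le3$ sections of $\cF=\wedge^2(T(-1))$. The projection $\PP(\cF)\to\PP^4$ restricts on $X$ to a morphism given by five sections of $2L-D=H$, so it is $\pi$ up to an automorphism of $\PP^4$. All its fibres have dimension $r$. Hence the $t$ sections are everywhere independent and $\cE=\cF/\cO^t$. This is row $3$.
\end{proof}

\begin{proof}[Proof of Corollary B]
The normalisation of $\cE$ is the condition $0\le b<a$ of the setup. By Theorem \ref{num}, $U=L$, which is not ample. The proof of Theorem A exhibits $\cE$ as a quotient of one of the globally generated bundles $\cF$. The other assertions are read from the table.
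\end{proof}

\end{document}
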